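\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\ind}{{\rm 1}}
\newcommand{\Fb}{\overline F}

\begin{document}
\title[Universality of recurrence times for autoregressive sequences]
{Universality of recurrence times for autoregressive sequences with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time $T$ at which the sequence $X_n=AX_{n-1}+\xi_n$ in $\mathbb R^d$ enters a bounded set. Here $A$ is any matrix with spectral radius less than one, and the innovations are independent and identically distributed. We define a sequence $r_n$ by an explicit recursion from the probabilities $\pr(|A^k\xi_1|\le L)$ and show that $\pr_x(T>n)\sim V(x)r_n$ whenever $r_n$ is the tail of a subexponential distribution. This one formula covers null recurrent, critical and positive recurrent chains, and it requires neither regular variation nor a scaling limit. The innovations either lie in an invariant cone, or have arbitrary signs and satisfy $\limsup n\pr(|A^n\xi_1|>L)<2$. For non-negative sequences the subexponentiality is also necessary.\\
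For logarithmic tails we prove the same formula when the coefficients are random non-negative matrices.
\end{abstract}

\maketitle

\section{Introduction.}
Let $\{\xi_n\}_{n\ge1}$ be independent copies of a random vector $\xi$ in $\mathbb R^d$, and let $A$ be a $d\times d$ matrix with spectral radius smaller than one. We consider the autoregressive sequence
$$
X_n=AX_{n-1}+\xi_n,\quad n\ge1,
$$
and write $\pr_x$ when $X_0=x$. Every stable AR($p$)-sequence can be put in this form. We are interested in the tail of the recurrence time
$$
T:=\inf\{n\ge1:X_n\in K\}
$$
of a bounded Borel set $K$. We always assume that $K$ is accessible, in the sense that for every $M$ there exists $m$ with
\begin{equation}
\label{eq:access}
\inf_{|x|\le M}\pr_x(T\le m)>0.
\end{equation}
This is so if the interior of $K$ contains $(I-A)^{-1}z$ for some $z$ in the support of $\xi$. If $d=1$, $A\in(0,1)$, $\xi\ge0$ and $K=[0,x_0]$, then $\pr_x(T>n)$ is the probability of persistence above the level $x_0$.

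For innovations with finite power moments, persistence probabilities decay exponentially; see \cite{AMZ21,HKW20,VW23}. For heavier tails the first question is whether $T$ is finite. Zerner \cite{Zerner18} answered it for non-negative innovations and non-negative, possibly random, matrices. Related criteria are given in \cite{ABI17} and, in continuous time, in \cite{SWY94}.

As far as we know, exact asymptotics for $T$ in the absence of power moments have been found only by Denisov, Hinrichs, Kolb and Wachtel \cite{DHKW22}. They consider scalar sequences with positive innovations in two situations.
\begin{itemize}
\item If $\pr(\xi>y)\sim c\log(1/A)/\log y$ with $0<c<1$, then the tail of $T$ is regularly varying of index $c-1$. The proof uses the scaling limit of Buraczewski and Iksanov \cite{BI15}.
\item If $\log\xi$ is strong subexponential and its tail is insensitive to logarithmic shifts, then $\pr_x(T>n)\sim\e_x[T]\pr(\xi>A^{-n})$.
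\end{itemize}
The two proofs are different, and both use the monotonicity of the chain. They leave open the boundary cases $c=0$ and $c=1$, infinite-mean tails of $\log\xi$ which are not regularly varying, and all sequences of higher order or dimension.

The purpose of this paper is to show that a single formula governs all these cases, and to find the exact condition under which it holds.

Fix a norm and a number $a\in(0,1)$ such that $|Ax|\le a|x|$ for all $x$. Fix also $L>0$ with $\pr(|\xi|\le L)>0$. We call
$$
H(x):=\min\{j\ge0:|A^jx|\le L\}
$$
the lifetime of $x$, and we put $\eta:=H(\xi)$, $\eta_n:=H(\xi_n)$ and
$$
F(j):=\pr(\eta\le j)=\pr(|A^j\xi|\le L),\quad \Fb(j):=1-F(j).
$$
Set
$$
u_n:=\prod_{j=0}^{n-1}F(j),\quad U_n:=\sum_{j=0}^{n-1}u_j,\quad u_\infty:=\lim_{n\to\infty}u_n,
$$
so that $u_0=1$, and $u_\infty>0$ if and only if $\e\eta<\infty$. Finally, define $\{r_n\}_{n\ge0}$ recursively by
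\begin{equation}
\label{eq:r}
\sum_{i=0}^nu_ir_{n-i}=1,\quad n\ge0.
\end{equation}
As we recall in Section~\ref{sec:R}, $r_n=\pr(\tau>n)$, where $\tau$ is the first positive zero of the random exchange process
$$
R_0=0,\quad R_n=\max\{R_{n-1}-1,\eta_n\},\quad n\ge1,
$$
see \cite{HN76}. Moreover, $r_n\to0$ if and only if $U_n\to\infty$, which is Zerner's recurrence condition. We say that $\{r_n\}$ is \emph{subexponential} if $\tau$ has a subexponential distribution, that is, if $0<r_n\to0$ and
\begin{equation}
\label{eq:subexp}
\sum_{k=1}^n(r_{k-1}-r_k)r_{n-k}\sim r_n,\quad n\to\infty.
\end{equation}

Large innovations can cancel each other. To control this we assume one of the following conditions.
\begin{itemize}
\item[(C1)] $\limsup_{n\to\infty}n\Fb(n)<2$.
\item[(C2)] There is a closed convex cone $\mathcal C$, containing no line, such that $A\mathcal C\subset\mathcal C$ and $\xi\in\mathcal C$ a.s. In this case $\mathcal C$ is taken as the state space.
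\end{itemize}
Condition (C1) does not restrict the signs of $A$ or $\xi$. It holds whenever $\e\log(1+|\xi|)<\infty$, and also whenever $U_n\to\infty$ and $n\Fb(n)$ has a limit.

For an integer $h\ge1$ put
$$
\sigma_h:=\min\{k\ge1:\eta_k>h\},\quad \Xi_h:=(\xi_{\sigma_h},\xi_{\sigma_h+1},\ldots).
$$

\begin{theorem}
\label{thm:main}
Assume that $\{r_n\}$ is subexponential and that (C1) or (C2) holds.
\begin{itemize}
\item[(i)] There exists a finite, strictly positive function $V$ such that, for every $x$,
$$
\pr_x(T>n)\sim V(x)r_n,\quad n\to\infty.
$$
Furthermore, $V(x)\sim U_{H(x)}$ as $H(x)\to\infty$.
\item[(ii)] If $\e\eta=\infty$ then $V$ is harmonic for the killed chain: $V(x)=\e_x[V(X_1);T>1]$. If $\e\eta<\infty$ then $V(x)=u_\infty\e_x[T]$.
\item[(iii)] For every $x$, with $\|\cdot\|$ denoting the total variation norm,
$$
\lim_{h\to\infty}\limsup_{n\to\infty}
\big\|\pr_x(\Xi_h\in\cdot\,|\,T>n)-\pr(\Xi_h\in\cdot\,|\,\tau>n)\big\|=0.
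$$
\end{itemize}
\end{theorem}
Thus the order of decay depends on $A$ and $\xi$ only through the distribution of the lifetime $\eta$. By (iii), the conditioned sequence of innovations is universal as well, apart from an initial segment.

We next make the hypothesis and the sequence $r_n$ explicit. The class $\mathcal S^*$ of Kl\"uppelberg \cite{Kl88} consists of the distributions with finite mean such that $\Fb(n+1)\sim\Fb(n)$ and
\begin{equation}
\label{eq:sstar}
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1{\Fb(n)}\sum_{k=M}^{n-M}\Fb(k)\Fb(n-k)=0.
\end{equation}

\begin{theorem}
\label{thm:explicit}
The sequence $\{r_n\}$ is subexponential in each of the following cases.
\begin{itemize}
\item[(a)] $F\in\mathcal S^*$. Here $r_n\sim\Fb(n)/u_\infty$.
\item[(b)] $\e\eta=\infty$, and $n\Fb(n)$ is slowly varying and tends to zero. Here $r_n\sim\Fb(n)/u_n$.
\item[(c)] $n\Fb(n)\to c\in(0,1]$ and $U_n\to\infty$. Here $r_n\sim\big(\Gamma(c)\Gamma(2-c)U_n\big)^{-1}$.
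\item[(d)] $\liminf n\Fb(n)>0$ and $U_n\to\infty$.
\end{itemize}
\end{theorem}
In cases (a)--(c) condition (C1) holds, so Theorem~\ref{thm:main} applies to every matrix $A$, without assumptions on signs. Case (a) gives
\begin{equation}
\label{eq:onejump}
\pr_x(T>n)\sim\e_x[T]\,\pr(|A^n\xi|>L).
\end{equation}
In particular, the insensitivity condition in \cite[Theorem 5]{DHKW22} is superfluous. For scalar positive sequences and $c<1$, case (c) gives the asymptotics of \cite[Theorem 3]{DHKW22}. Case (d) involves no regularity of the tail at all.

As an example, take $Y_n=a_1Y_{n-1}+\ldots+a_pY_{n-p}+\varepsilon_n$ with arbitrary real coefficients, and let $\rho\in(0,1)$ be the largest modulus of the characteristic roots. If $\pr(|\varepsilon_1|>y)\sim b/\log y$, then $n\Fb(n)\to c=b/\log(1/\rho)$. For $0<c<1$ the recurrence times have regularly varying tails of index $c-1$, whether or not the dominant roots are real. If $\Fb(n)=1/n+O(n^{-2})$, the tails are asymptotically proportional to $1/\log n$. For a diagonal matrix with non-zero entries $a_i$ and independent coordinates of $\xi$ with tail constants $b_i$, one has $c=\sum_ib_i/\log(1/|a_i|)$.

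We now turn to the converse statements. If $A$ has non-negative entries, then the norm can be chosen monotone on $\mathbb R_+^d$: a suitably weighted $\ell^1$-norm will do.

\begin{theorem}
\label{thm:converse}
Let $A$ and $\xi$ have non-negative entries, let the norm be monotone on the state space $\mathbb R_+^d$, and let $L$ be so large that $\pr(\sup_{y\in K}|y|<|\xi|\le L)>0$. Assume that $\eta$ is unbounded and that $U_n\to\infty$. Then, for every $x$, the following holds.
\begin{itemize}
\item[(i)] There exists $V(x)\in[1,\infty)$ such that $\e_x[T\wedge n]\sim V(x)\sum_{k<n}r_k$.
\item[(ii)] $\pr_x(T>n)\sim V(x)r_n$ if and only if $\{r_n\}$ is subexponential. If $\e\eta=\infty$, this is also equivalent to the existence of a finite limit of $\pr_x(T>n)/r_n$.
\item[(iii)] If $\e\eta<\infty$, then \eqref{eq:onejump} holds if and only if $F\in\mathcal S^*$.
\item[(iv)] For $c\in(0,1)$, the tail $\pr_x(T>n)$ is regularly varying of index $c-1$ if and only if $n\Fb(n)\to c$.
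\end{itemize}
\end{theorem}
Part (iii) is an analogue of a theorem of Foss and Zachary \cite{FZ03} for random walks. Part (iv) shows that the logarithmic tails considered in \cite{DHKW22} are the only ones which produce these power laws.

Our last result concerns the recursion $X_n=A_nX_{n-1}+\xi_n$ in $\mathbb R_+^d$. The matrices $A_n$ are now independent, identically distributed, non-negative and independent of $\{\xi_n\}$. We use the $\ell^1$-norm, put $\Pi_k:=A_1\cdots A_k$, and assume that there exist $\lambda>0$ and $\gamma\in(0,1)$ such that
\begin{equation}
\label{eq:conc}
\sup_{v\ge0,\,|v|=1}\pr\big(\big|\log|\Pi_kv|+\lambda k\big|>k^\gamma\big)=O(k^{-p})\quad\text{for every }p.
\end{equation}
This holds if $d=1$ and $\log A_1$ has mean $-\lambda$ and moments of all orders. By the bounded differences inequality, it also holds if the entries of $A_1$ lie in a compact subset of $(0,\infty)$ and the top Lyapunov exponent is $-\lambda$.

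\begin{theorem}
\label{thm:random}
Assume \eqref{eq:access} and \eqref{eq:conc}, and define $u_n$ and $U_n$ by means of $F(j):=\pr(|\xi|\le Le^{\lambda j})$. If $n\Fb(n)\to c\in(0,1]$ and $U_n\to\infty$, then there exists a finite, strictly positive function $V$ such that
$$
\pr_x(T>n)\sim\frac{V(x)}{\Gamma(c)\Gamma(2-c)U_n},\quad x\in\mathbb R^d_+.
$$
\end{theorem}
We do not know whether the constant $2$ in (C1) can be increased, and we do not treat random matrices with entries of both signs.

Comparisons of autoregressive sequences with the exchange process appear in \cite{Zerner18,DHKW22}. The renewal structure behind \eqref{eq:r} is classical in the theory of branching processes with immigration \cite{Zubkov72} and of random coverings \cite{FFS85}. Our approach is to cut the path of $X$ at the zeros of $R$. We show that the sum of the expired innovations has bounded mean, uniformly in the length of the excursion, and that during a long excursion large innovations rarely expire at almost the same time. The proof of Theorem~\ref{thm:random} is different. It adapts the potential kernel method, developed for random walks by Kesten and Spitzer \cite{KS63}.

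The paper is organised as follows. In Section~\ref{sec:R} we study the exchange process and prove Theorem~\ref{thm:explicit}. Section~\ref{sec:bounds} contains the bounds which connect $T$ with $\tau$. Theorems~\ref{thm:main}, \ref{thm:converse} and \ref{thm:random} are proved in Sections~\ref{sec:asym}, \ref{sec:converse} and \ref{sec:random}. The letter $C$ denotes constants which may change from line to line.

\section{Properties of the random exchange process.}
\label{sec:R}
\subsection{Renewal structure}
We call $e_k:=k+\eta_k$ the expiry time of $\xi_k$. Then $R_n=\max_{k\le n}e_k-n$ for $n\ge1$, and $R_n=0$ if and only if $\eta_{n-j}\le j$ for all $j<n$. Therefore the zeros $0=\tau_0<\tau_1=\tau<\tau_2<\ldots$ of $R$ form a renewal process with renewal sequence $\{u_n\}$. Decomposing according to the last zero in $[0,n]$, we see that $\pr(\tau>n)$ solves \eqref{eq:r}. Taking differences in \eqref{eq:r}, we get
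\begin{equation}
\label{eq:rq}
r_n=\sum_{i=1}^nq_ir_{n-i},\quad n\ge1,\quad\text{where }q_i:=u_{i-1}-u_i=u_{i-1}\Fb(i-1).
\end{equation}
We put $f_n:=\pr(\tau=n)$, and $r_n:=1$ for $n<0$.

For $l\ge1$ let $R_n^{(l)}:=\max\{l-n,R_n\}$ be the exchange process started at $l$, and let $\tau^{(l)}$ be its first zero. This is the first zero of $R$ in $[l,\infty)$, so $\tau^{(1)}=\tau$. Decomposing according to the last zero of $R$ before $l$, we obtain $\pr(\tau^{(l)}>n)=\sum_{i<l}u_ir_{n-i}$ for $n\ge l$. In particular,
\begin{equation}
\label{eq:taul}
\pr(\tau^{(l)}>n)\le U_lr_{n-l}\quad\text{for all }n.
\end{equation}

Suppose that $\{r_n\}$ is subexponential. We use two standard facts, see \cite[Chapter 3]{FKZ}. First, $r_{n+1}\sim r_n$. Second, if two independent non-negative variables have tails asymptotic to $c_1r_n$ and $c_2r_n$, then their sum has a tail asymptotic to $(c_1+c_2)r_n$. The first fact shows that $\eta$ is unbounded and that, for every $\varepsilon>0$,
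\begin{equation}
\label{eq:long}
r_{n-k}\le C_\varepsilon e^{\varepsilon k}r_n,\quad n\in\mathbb Z,\ k\ge0.
\end{equation}
Together, the two facts give, for fixed $l$ and $M$,
\begin{equation}
\label{eq:conv}
\pr(\tau^{(l)}>n)\sim U_lr_n,\qquad
\sum_{t=M}^n\pr(\tau^{(l)}=t)r_{n-t}\sim\pr(\tau^{(l)}\ge M)r_n.
\end{equation}

\subsection{Expired innovations and visits to low levels}
The first lemma holds for every distribution of $\xi$.
\begin{lemma}
\label{lem:pile}
There exists $C$ such that, for all $l,t\ge1$,
$$
\e\left[\sum_{k=1}^t|A^{t-k}\xi_k|;\tau^{(l)}=t\right]\le C\pr(\tau^{(l)}=t).
$$
\end{lemma}
\begin{proof}
On $\{\tau^{(l)}=t\}$ we have $e_k\le t$ and $|A^{t-k}\xi_k|\le La^{t-e_k}$ for all $k\le t$. Hence the sum is at most $L\sum_{s\le t}a^{t-s}N_s$, where $N_s$ is the number of $k\ge1$ with $e_k=s$.

Fix $s$. Let $B_k$ be the event that $e_k=s$ and $e_j=s$ for some $1\le j<k$. Then $N_s\le1+\sum_k\ind_{B_k}$. On $B_k$, the path of $R^{(l)}$ does not change if $\eta_k$ is replaced by $0$. By independence,
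$$
\pr(B_k,\tau^{(l)}=t)\le\frac{\pr(\eta=s-k)}{F(0)}\pr(\tau^{(l)}=t).
$$
Summing over $k$, we get $\e[N_s;\tau^{(l)}=t]\le(1+1/F(0))\pr(\tau^{(l)}=t)$, and the claim follows.
\end{proof}

\begin{lemma}
\label{lem:low}
Let $\{r_n\}$ be subexponential. For every $m$ there exists $C_m$ such that, for all $l,M\ge1$,
$$
\limsup_{n\to\infty}\frac1{r_n}\pr\left(\tau^{(l)}>n,\ \min_{M\le t\le n}R_t^{(l)}\le m\right)\le C_m\pr(\tau^{(l)}\ge M).
$$
\end{lemma}
\begin{proof}
From the level $j$ the process reaches zero in $j$ steps with probability $u_j$. Thus $\pr(\tau^{(l)}>t,R^{(l)}_t=j)\le\pr(\tau^{(l)}=t+j)/u_j$. By the Markov property and \eqref{eq:taul}, the probability in question is at most
$$
\sum_{j=1}^m\frac{U_j}{u_j}\sum_{t=M}^n\pr(\tau^{(l)}=t+j)r_{n-t-j}.
$$
The terms with $t+j>n$ contribute at most a constant multiple of $\pr(n<\tau^{(l)}\le n+m)$, which is $o(r_n)$. To the other terms we apply \eqref{eq:conv}.
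\end{proof}

\subsection{Near ties}
A large innovation can be cancelled only by innovations which expire at about the same time. We measure such coincidences by
$$
\Theta^{(l)}_{m,n}:=\sum_{k=1}^na^{|\eta_k-R^{(l)}_{k-1}|}\ind\{\eta_k>m,\ R^{(l)}_{k-1}>m\}.
$$
Set $\Phi(j):=U_j^2/(ju_j)$ for $j\ge1$.

\begin{lemma}
\label{lem:Phi}
If (C1) holds, then $\e[\Phi(\eta);\eta\ge1]<\infty$.
\end{lemma}
\begin{proof}
Choose $c\in(1,2)$ larger than the upper limit in (C1), and choose $\delta\in(c-1,1)$. Then $u_{i-1}\le C(j/i)^cu_j$ for $1\le i\le j$. Summation by parts gives $U_j=ju_j+Q_j$ with $Q_j=\sum_{i\le j}iq_i$. Therefore,
$$
\Phi(j)\le2U_j+\frac{2Q_j^2}{ju_j}.
$$
For the first term we have $\e[U_\eta;\eta\ge1]=\sum_{i\ge0}u_i\Fb(i)\le1$. Since $iq_i\le Cu_{i-1}$ and $\delta-c>-1$,
$$
\sum_{i\le j}i^{1+\delta}q_i\le Cu_jj^c\sum_{i\le j}i^{\delta-c}\le Cu_jj^{1+\delta}.
$$
By the Cauchy--Schwarz inequality, $Q_j^2/(ju_j)\le Cj^\delta\sum_{i\le j}i^{1-\delta}q_i$. Finally, $\e[\eta^\delta;\eta\ge i]\le Ci^{\delta-1}$. Hence the second term has expectation at most $C\sum_iq_i\le C$.
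\end{proof}

\begin{lemma}
\label{lem:ties}
Let $\{r_n\}$ be subexponential and let (C1) hold. There exists a sequence $\delta_m\to0$ such that, for all $l,m\ge1$,
$$
\limsup_{n\to\infty}\frac1{r_n}\e\big[\Theta^{(l)}_{m,n};\tau^{(l)}>n\big]\le\delta_mU_l.
$$
\end{lemma}
\begin{proof}
Let $\kappa_j$ be the probability that $R^{(j)}$ reaches zero before it returns to $j$. We first show that
\begin{equation}
\label{eq:kappa}
\kappa_j\ge C^{-1}ju_j/U_j.
\end{equation}
The events $\{\tau^{(j)}\le2j\}$ and $\{\max_{k\le2j}\eta_k<j\}$ are decreasing in the lifetimes, and on their intersection there is no return to $j$ before $\tau^{(j)}$. By the Harris inequality,
$$
\kappa_j\ge F(j-1)^{2j}\pr(\tau^{(j)}\le2j).
$$
The mean number of zeros of $R$ in $[j,2j]$ is at least $ju_{2j}\ge ju_jF(j)^j$. It is also at most $\pr(\tau^{(j)}\le2j)U_{j+1}$. Since $U_{j+1}\le2U_j$, and since $F(j-1)^j$ is bounded away from zero by (C1), we obtain \eqref{eq:kappa}.

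Put $g_t(j):=\pr(\tau^{(l)}>t,R_t^{(l)}=j)$. If the last visit to $j$ before $\tau^{(l)}$ takes place at time $t$, then $\tau^{(l)}\ge t+j$. As $r$ is non-increasing,
\begin{equation}
\label{eq:lastexit}
\kappa_j\sum_{t\ge0}g_t(j)r_{n-t-j}\le\e[r_{n-\tau^{(l)}}].
\end{equation}
By \eqref{eq:conv}, the right hand side is asymptotic to $(U_l+1)r_n$.

Fix $\varepsilon>0$ with $ae^{2\varepsilon}<1$. By the Markov property and the monotonicity of the exchange process,
$$
\e\big[\Theta^{(l)}_{m,n};\tau^{(l)}>n\big]
\le\sum_{i,j>m}\pr(\eta=i)a^{|i-j|}\sum_{t<n}g_t(j)\pr(\tau^{(i\vee j)}>n-t-1).
$$
It follows from \eqref{eq:taul}, \eqref{eq:long} and $U_{j+k}\le(1+k)U_j$ that the last probability is at most $Ce^{\varepsilon|i-j|}U_jr_{n-t-j}$. Applying \eqref{eq:lastexit} and \eqref{eq:kappa}, we get
$$
\e\big[\Theta^{(l)}_{m,n};\tau^{(l)}>n\big]
\le C\,\e[r_{n-\tau^{(l)}}]\sum_{i,j>m}\pr(\eta=i)(ae^\varepsilon)^{|i-j|}\Phi(j).
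$$
Since $\Phi(j+1)/\Phi(j)\to1$, we have $\Phi(j)\le Ce^{\varepsilon|i-j|}\Phi(i)$. So the double sum is at most $C\e[\Phi(\eta);\eta>m]$, which tends to zero by Lemma~\ref{lem:Phi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}
By \eqref{eq:rq}, $\{r_n\}$ is the renewal sequence of $\{q_n\}$, and $\sum_{i>n}q_i=u_n-u_\infty$.

(a) We have $q_n\sim u_\infty\Fb(n)$ and $\theta:=\sum_nq_n=1-u_\infty<1$. By \eqref{eq:sstar}, $q_{n+1}\sim q_n$ and $\sum_iq_iq_{n-i}\sim2\theta q_n$. Under these conditions the theorem of Chover, Ney and Wainger \cite{CNW73} gives $r_n\sim q_n/(1-\theta)^2\sim\Fb(n)/u_\infty$; this case is also contained in \cite[Theorem 4]{DHKW22}. Distributions from $\mathcal S^*$ are subexponential \cite{Kl88}, and subexponentiality is preserved under asymptotic proportionality of tails.

(b) Here $\sum_nq_n=1$, and $u_n$ and $nq_n$ are slowly varying. Nagaev's renewal theorem \cite{Nagaev12}, see also \cite{AB16}, states that then $r_n\sim q_n/(\sum_{i>n}q_i)^2$. Thus $r_n\sim\Fb(n)/u_n$, and regularly varying tails are subexponential.

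(c) The sequence $U_n$ is regularly varying of index $1-c$. By \eqref{eq:r},
\begin{equation}
\label{eq:gf}
\sum_nr_ns^n=\Big((1-s)\sum_nu_ns^n\Big)^{-1}.
\end{equation}
Since $r_n$ is monotone and $c>0$, Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give the stated asymptotics.

(d) Now $u_n\to0$, and \eqref{eq:rq} gives $r_{n+1}\ge(1-u_{n+1})r_n$. So $r_{n+1}\sim r_n$. The events $\{\tau>n\}$ and $\{\max_{k\le n}\eta_k>2n\}$ are increasing, and together they imply $\tau>2n$. By the Harris inequality,
$$
r_{2n}\ge\big(1-F(2n)^n\big)r_n\ge C^{-1}r_n.
$$
A long-tailed distribution with a dominatedly varying tail is subexponential, see \cite[Chapter 3]{FKZ}.
\qed

\section{Lower and upper bounds for tails of recurrence times.}
\label{sec:bounds}
\subsection{The chain avoids $K$ while the exchange process is high}
In this subsection $X_0=x$ and $l:=\max\{H(x),1\}$.

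\begin{lemma}
\label{lem:det}
There exists $m_0$, independent of $x$, with the following property. Let $m\ge m_0$, $t\ge1$ and $R_t^{(l)}>2m$. If $\Theta^{(l)}_{m,t}\le a^2/4$, or if (C2) holds, then $X_t\notin K$.
\end{lemma}
\begin{proof}
Put $\xi_0:=x$, $e_0:=l$ and $s:=t+R_t^{(l)}=\max_{0\le k\le t}e_k$. Consider the vector
$$
y:=A^{s-1-t}X_t=\sum_{k=0}^tA^{s-1-k}\xi_k.
$$
If $X_t\in K$, then $|y|\le a^{2m}\sup_{z\in K}|z|$. So it suffices to bound $|y|$ from below by a positive constant.

A summand with $e_k=s$ has norm greater than $L$. Under (C2) there exists $\delta>0$ such that $|v+w|\ge\delta|v|$ for all $v,w\in\mathcal C$, and hence $|y|\ge\delta L$.

Now assume that $\Theta^{(l)}_{m,t}\le a^2/4$. At each step $k\in[1,t]$ the new expiry time $k+\eta_k$ is compared with the current maximum $k-1+R^{(l)}_{k-1}$. Let $\ell_k$ be the smaller of these two numbers. Then $\ell_1,\ldots,\ell_t$ is the list $e_0,\ldots,e_t$ with one maximal element removed.

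If $\eta_k>m$ and $R_{k-1}^{(l)}>m$, then $s-\ell_k\ge|\eta_k-R^{(l)}_{k-1}|-1$. Otherwise $\ell_k\le k+m$, and so $s-\ell_k\ge m+t-k$. Consequently, for large $m$,
$$
\sum_{k=1}^ta^{s-\ell_k}\le\frac{\Theta^{(l)}_{m,t}}{a}+\frac{a^m}{1-a}\le\frac a2.
$$
In particular, $\ell_k\le s-1$ for every $k$. The summand of $y$ with expiry time $\ell_k$ therefore has norm at most $La^{s-1-\ell_k}$. These norms add up to at most $L/2$, and we conclude that $|y|\ge L/2$.
\end{proof}

Combining Lemmata~\ref{lem:low}, \ref{lem:ties} and \ref{lem:det} with the Markov inequality, and renaming the constants, we get the following estimate.
\begin{corollary}
\label{cor:avoid}
Under the assumptions of Theorem~\ref{thm:main} there exist constants $C_m$ and $\delta_m\to0$ such that, for all $x$, $m\ge m_0$ and $M\ge1$,
\begin{align*}
&\limsup_{n\to\infty}\frac1{r_n}\pr_x\big(T\le n<\tau^{(l)},\text{ and }T\ge M\text{ or }R_T^{(l)}>2m\big)\\
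&\hspace{5cm}\le C_m\pr(\tau^{(l)}\ge M)+\delta_mU_l.
\end{align*}
\end{corollary}

\subsection{Upper bound for $\pr_x(T>n)$}
Assume that $U_n\to\infty$, so that all $\tau_i$ are finite. Put
$$
Z_i:=X_{\tau_i},\quad p_n(x):=\pr_x(T>n),\quad
g(x):=\e_x\sum_{i\ge0}(1+|Z_i|)\ind\{\tau_i<T\}.
$$
The pair $(X,R)$ is a Markov chain, and at time $\tau_i$ it is in the state $(Z_i,0)$.

\begin{lemma}
\label{lem:g}
There exist $C$ and $\varrho<1$ such that, for all $x$ and $t$,
\begin{gather*}
1+|x|\le g(x)\le C(1+|x|),\\
\e_x[g(Z_1);\tau<T]\le\varrho g(x),\qquad
\e_x[g(Z_1);\tau=t]\le Cf_tg(x).
\end{gather*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pile},
\begin{equation}
\label{eq:drift}
\e_x[|Z_1|;\tau=t]\le(a|x|+C)f_t.
\end{equation}
Hence there exist $a'<1$ and $M$ such that
$$
\e_x[1+|Z_1|]\le a'(1+|x|)+C\ind\{|x|\le M\}.
$$
By \eqref{eq:access}, the number of times $t<T$ with $|X_t|\le M$ has a geometric tail, uniformly in the starting point. Applying the last inequality at the times $\tau_i<T$ and summing over $i$, we get $g(x)\le C(1+|x|)$.

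The other two bounds now follow from the identity $\e_x[g(Z_1);\tau<T]=g(x)-(1+|x|)$ and from \eqref{eq:drift}.
\end{proof}

The next proof follows the pattern of Kesten's bound for convolution powers.
\begin{lemma}
\label{lem:upper}
If $\{r_n\}$ is subexponential, then $p_n(x)\le Cg(x)r_n$ for all $x$ and $n$.
\end{lemma}
\begin{proof}
Let $D_n$ be the supremum of $p_k(x)/(g(x)r_k)$ over all $x$ and all $k\le n$. It is finite, since $g\ge1$. By the Markov property at time $\tau$ and Lemma~\ref{lem:g},
\begin{align*}
p_n(x)&\le r_n+\sum_{t=1}^n\e_x[p_{n-t}(Z_1);\tau=t<T]\\
&\le r_n+D_{n-1}g(x)\left(\varrho r_n+C\sum_{t=1}^nf_t(r_{n-t}-r_n)\right).
\end{align*}
The last sum is $o(r_n)$ by \eqref{eq:subexp}. So, for some $\varrho'<1$ and all large $n$, we have $D_n\le\max\{D_{n-1},1+\varrho'D_{n-1}\}$. Thus $D_n$ is bounded.
\end{proof}

\section{Proof of asymptotic relations.}
\label{sec:asym}
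In this section we prove Theorem~\ref{thm:main}. Fix $h\ge1$, write $\sigma=\sigma_h$, and put
$$
\mathcal A_n:=\{R_t>0\text{ for all }t\in[\sigma,\sigma+n]\}.
$$
Since $R_{\sigma-1}\le h$, this event is determined by $\Xi_h$. The sequence $\Xi_h$ is independent of $(\sigma,\xi_1,\ldots,\xi_{\sigma-1})$, and hence of the events $\{T\ge\sigma\}$ and $\{\tau\ge\sigma\}$.

We first compute $\pr(\mathcal A_n)$. Set $w_n:=\pr(\eta_1>h,\tau>n+1)$, so that $\pr(\mathcal A_n)=w_n/\Fb(h)$. By \eqref{eq:conv},
$$
w_n=r_{n+1}-\sum_{j=1}^h\pr(\eta=j)\pr(\tau^{(j)}>n)\sim\beta_hr_n,
$$
where
$$
\beta_h:=1-\sum_{j=1}^h\pr(\eta=j)U_j=u_h+U_h\Fb(h).
$$
Since $u_i\Fb(h)\le q_{i+1}$ for $i<h$, dominated convergence shows that $\beta_h\to u_\infty$ as $h\to\infty$. Noting that $\pr_x(T\ge\sigma)=\Fb(h)\e_x[T\wedge\sigma]$, we get
\begin{equation}
\label{eq:product}
\pr_x(T\ge\sigma,\mathcal A_n)\sim\beta_h\e_x[T\wedge\sigma_h]\,r_n,\quad n\to\infty.
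\end{equation}

The main step is to show that the event in \eqref{eq:product} approximates $\{T>n\}$.
\begin{lemma}
\label{lem:main}
Let $\Delta_n$ be the symmetric difference of $\{T>n\}$ and $\{T\ge\sigma\}\cap\mathcal A_n$. Then, for every $x$,
$$
\lim_{h\to\infty}\limsup_{n\to\infty}\frac{\pr_x(\Delta_n)}{r_n}=0.
$$
\end{lemma}
\begin{proof}
Put $\mathcal B_n:=\{\sigma\le n,\ R_t>0\text{ for all }t\in[\sigma,n]\}$. The variable $\sigma$ is geometric. By \eqref{eq:long} and dominated convergence, $\pr(\sigma>n)=o(r_n)$ and
$$
\pr(\mathcal B_n)=\sum_{k=1}^n\pr(\sigma\ge k)w_{n-k}\sim\e[\sigma]w_n=\pr(\mathcal A_n).
$$
As $\mathcal A_n\subset\mathcal B_n\cup\{\sigma>n\}$, we obtain
\begin{equation}
\label{eq:AB}
\pr(\mathcal A_n\triangle\mathcal B_n)=o(r_n).
\end{equation}
So we may replace $\mathcal A_n$ by $\mathcal B_n$ and restrict ourselves to $\{\sigma\le n\}$.

Let $\tau_i$ be the last zero of $R$ before $\sigma$. On the symmetric difference we have $\tau_i<\sigma\le T$ and $\tau_{i+1}-\tau_i>h$, and either $\tau_{i+1}\le n<T$ or $\sigma\le T\le n<\tau_{i+1}$. Define
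$$
d_N(y):=\pr_y(h<\tau\le N<T)+\pr_y(\sigma\le T\le N<\tau).
$$
By the Markov property at $\tau_i$,
\begin{equation}
\label{eq:Delta}
\pr_x(\Delta_n)\le o(r_n)+\e_x\sum_{i\ge0}d_{n-\tau_i}(Z_i)\ind\{\tau_i<T\wedge\sigma\wedge n\}.
\end{equation}

By Lemmata~\ref{lem:g} and \ref{lem:upper}, the first probability in $d_N(y)$ is at most
$$
Cg(y)\sum_{h<t\le N}f_tr_{N-t},
$$
and this sum is asymptotic to $r_hr_N$ by \eqref{eq:conv}. The second probability is at most $r_N$. In particular, $d_N(y)\le Cg(y)r_N$, uniformly in $h$.

To obtain a better bound for the second probability, let $l=\max\{H(y),1\}$ and $h>2m$. We have $\tau^{(l)}\ge\tau$. Moreover, if $T\ge\sigma$ and $R_T^{(l)}\le2m$, then $T\ge h-2m$. Thus Corollary~\ref{cor:avoid} applies with $M=h-2m$, and
$$
\varepsilon_h(y):=\limsup_{N\to\infty}\frac{d_N(y)}{r_N}
\le Cg(y)r_h+C_m\pr(\tau^{(l)}\ge h-2m)+\delta_mU_l.
$$
Letting first $h\to\infty$ and then $m\to\infty$, we see that $\varepsilon_h(y)\to0$ for every $y$.

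We return to \eqref{eq:Delta}. The sum there has at most $\sigma$ non-zero terms, and $|Z_i|\le|x|+L\tau_i$. By \eqref{eq:long}, the sum divided by $r_n$ is at most $C_\varepsilon\sigma(1+|x|+L\sigma)e^{\varepsilon\sigma}$, which is integrable for small $\varepsilon$. The reverse Fatou lemma gives
$$
\limsup_{n\to\infty}\frac{\pr_x(\Delta_n)}{r_n}\le\sum_{i\ge0}\e_x[\varepsilon_h(Z_i);\tau_i<T].
$$
We know that $\varepsilon_h\le Cg$ and, by Lemma~\ref{lem:g}, that $\e_x[g(Z_i);\tau_i<T]\le\varrho^ig(x)$. So the right hand side tends to zero as $h\to\infty$, by dominated convergence.
\end{proof}

\subsection{Proof of part (i)}
By Lemma~\ref{lem:main} and \eqref{eq:product}, the upper and the lower limit of $p_n(x)/r_n$ differ from $\beta_h\e_x[T\wedge\sigma_h]$ by quantities which vanish as $h\to\infty$. They are finite by Lemma~\ref{lem:upper}. Hence they coincide, and
\begin{equation}
\label{eq:V}
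V(x):=\lim_{n\to\infty}\frac{p_n(x)}{r_n}=\lim_{h\to\infty}\beta_h\e_x[T\wedge\sigma_h].
\end{equation}

Let $l=H(x)\ge1$. Corollary~\ref{cor:avoid} with $M=1$ and \eqref{eq:conv} give
$$
V(x)\ge(1-\delta_m)U_l-C_m,\quad m\ge m_0.
$$
On $\{\tau^{(l)}=t\}$ we have $|A^tx|\le L$. Therefore, by Lemmata~\ref{lem:pile}, \ref{lem:g} and \ref{lem:upper},
$$
p_n(x)\le\pr(\tau^{(l)}>n)+C\sum_{t=1}^n\pr(\tau^{(l)}=t)r_{n-t},
$$
with $C$ independent of $x$. So $V(x)\le U_l+C$. Since $U_l\to\infty$, these two bounds prove that $V(x)\sim U_{H(x)}$.

In particular, $V(y)>0$ and $y\notin K$ when $H(y)$ is large. As $\eta$ is unbounded, $H(X_1)$ takes arbitrarily large values with positive probability. By the Fatou lemma,
\begin{equation}
\label{eq:super}
V(x)\ge\e_x[V(X_1);T>1]>0\quad\text{for every }x.
\end{equation}

\subsection{Proof of part (ii)}
If $\e\eta<\infty$, then $\beta_h\to u_\infty>0$, and \eqref{eq:V} yields $V(x)=u_\infty\e_x[T]$.

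Let $\e\eta=\infty$. By Lemma~\ref{lem:upper} and dominated convergence, for every $M$,
$$
\frac{\pr_x(T>n,|\xi_1|\le M)}{r_n}\to\e_x[V(X_1);T>1,|\xi_1|\le M].
$$
Considering the cases $\sigma=1$ and $\sigma>1$ separately, we also have
$$
\pr_x(T>n,|\xi_1|>M)\le\pr_x(\Delta_n)+w_n+\pr(|\xi|>M)\pr(\mathcal A_n).
$$
Divide by $r_n$ and let $n$, $M$ and $h$ tend to infinity, in this order. Since $\beta_h\to0$, the right hand side vanishes in the limit. Thus the first inequality in \eqref{eq:super} is an equality.

\subsection{Proof of part (iii)}
By independence, the distribution of $\Xi_h$ given $\{T\ge\sigma\}\cap\mathcal A_n$ is $\pr(\Xi_h\in\cdot\,|\mathcal A_n)$. The same is true given $\{\tau\ge\sigma\}\cap\mathcal A_n$.

On $\{\sigma\le n\}$ the event $\{\tau>n\}$ coincides with $\{\tau\ge\sigma\}\cap\mathcal B_n$. By \eqref{eq:AB}, it therefore differs from $\{\tau\ge\sigma\}\cap\mathcal A_n$ by an event of probability $o(r_n)$. Hence the upper limit of the distance in (iii) is at most $C\limsup_n\pr_x(\Delta_n)/p_n(x)$. It remains to use Lemma~\ref{lem:main} and $V(x)>0$.
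\qed

\section{Proof of Theorem~\ref{thm:converse}.}
\label{sec:converse}
If $R_t>0$, then one of the vectors $A^{t-k}\xi_k$ has norm greater than $L$. Since the norm is monotone, $|X_t|>L$ and $X_t\notin K$. Thus $T$ is one of the zeros $\tau_i$, and
\begin{equation}
\label{eq:stopped}
p_n(x)=\sum_{i\ge0}\e_x[r_{n-\tau_i};\tau_i<T,\tau_i\le n].
\end{equation}
Set $V(x):=\sum_{i\ge0}\pr_x(\tau_i<T)$. This is finite by Lemma~\ref{lem:g}, whose proof does not use subexponentiality.

(i) Put $S_n:=\sum_{k<n}r_k$. Summing \eqref{eq:stopped}, we get
$$
\e_x[T\wedge n]=\sum_{i\ge0}\e_x[S_{n-\tau_i};\tau_i<T\wedge n].
$$
The sequence $S_n$ is increasing and $S_{n+1}\sim S_n$, so (i) follows by dominated convergence. If $\e\eta<\infty$, then $\e\tau=1/u_\infty$ by \eqref{eq:gf}, and hence $V(x)=u_\infty\e_x[T]$.

(ii) If $\e\eta=\infty$, then $S_n\to\infty$. By (i), a finite limit of $p_n(x)/r_n$ must then be equal to $V(x)$. Consequently, whether or not $\e\eta$ is finite, the function $V$ agrees with that of Theorem~\ref{thm:main} when $\{r_n\}$ is subexponential. This proves the sufficiency.

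To prove the necessity, note that $\{\tau=t\}$ is the intersection of $\{|\xi_t|\le L\}$ with an event determined by $\xi_1,\ldots,\xi_{t-1}$. Since $|X_t|\ge|\xi_t|$, we have $\pr_x(\tau=t<T)\ge\delta f_t$, where
$$
\delta:=\pr\Big(|\xi|>\sup_{y\in K}|y|\ \Big|\ |\xi|\le L\Big)>0.
$$
In \eqref{eq:stopped} we bound $r_{n-\tau_i}$ from below by $r_n$ for all $i\ne1$. This gives
\begin{equation}
\label{eq:lower}
\frac{p_n(x)}{r_n}\ge V(x)-o(1)+\frac\delta{r_n}\sum_{t=1}^nf_t(r_{n-t}-r_n).
\end{equation}
If the left hand side tends to $V(x)$, then the last sum is $o(r_n)$, which is \eqref{eq:subexp}.

(iii) The sufficiency follows from Theorems~\ref{thm:main} and \ref{thm:explicit}(a). Conversely, assume \eqref{eq:onejump}. We always have
$$
r_n\ge\pr(\sigma_n\le\tau\wedge n)=\Fb(n)\e[\tau\wedge\sigma_n\wedge n],
$$
so that $\liminf r_n/\Fb(n)\ge1/u_\infty$. In view of \eqref{eq:lower}, relation \eqref{eq:onejump} forces both $r_n\sim\Fb(n)/u_\infty$ and $p_n(x)\sim V(x)r_n$. By (ii), $\{r_n\}$ is subexponential, and therefore $\Fb(n+1)\sim\Fb(n)$.

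Now divide \eqref{eq:rq} by $r_n$. The terms with $i<M$ converge to $1-u_{M-1}$. Since $q_n\sim u_\infty^2r_n$, the terms with $i>n-M$ converge to $u_\infty^2S_M$. The sum of these two limits tends to $1$ as $M\to\infty$. Each of the remaining terms $q_ir_{n-i}$ is at least a constant multiple of $\Fb(i)\Fb(n-i)$. This proves \eqref{eq:sstar}.

(iv) The sufficiency follows from Theorems~\ref{thm:main} and \ref{thm:explicit}(c). Conversely, let $p_n(x)$ be regularly varying of index $c-1$. By (i), $S_n$ is regularly varying of index $c$. By \eqref{eq:gf}, Karamata's theorem and the monotonicity of $u_n$, the sequence $u_n$ is regularly varying of index $-c$. This means that
$$
-\sum_{n\le j<zn}\log F(j)\to c\log z\quad\text{for every }z>1.
$$
The summands are monotone in $j$. Letting $z\downarrow1$, we conclude that $n\Fb(n)\to c$.
\qed

\section{Proof of Theorem~\ref{thm:random}.}
\label{sec:random}
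Put $\varphi(x):=e^{-|x|}$. We first find the asymptotics of $\e_0\varphi(X_n)$, and then pass to $T$ by means of the potential kernel.

\begin{lemma}
\label{lem:local}
There exists $\chi\in(0,\infty)$ such that $\e_0\varphi(X_n)\sim\chi u_n$.
\end{lemma}
\begin{proof}
Under $\pr_0$, the vector $X_n$ has the same law as $\sum_{k<n}\Pi_k\xi_{k+1}$. The norm is additive on $\mathbb R_+^d$. Thus, denoting by $\mathcal G$ the $\sigma$-field generated by the matrices, we have
$$
\e_0\varphi(X_n)=\e\prod_{k<n}\psi_k,\quad\text{where }\psi_k:=\e\big[e^{-|\Pi_k\xi|}\,\big|\,\mathcal G\big]>0.
$$
Let $\varepsilon_k$ be the conditional probability, given $\mathcal G$, that $\xi\ne0$ and
$$
\big|\log|\Pi_k\xi|-\log|\xi|+\lambda k\big|>k^\gamma.
$$
Let $N\ge1$ be the smallest integer such that $\varepsilon_k\le k^{-2}$ for all $k\ge N$. By \eqref{eq:conc} and the Markov inequality, all moments of $N$ are finite. For $k\ge N$,
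$$
|\psi_k-F(k)|\le k^{-2}+e^{-k^\gamma}+\pr\big(\big|\log|\xi|-\lambda k\big|\le2k^\gamma+|\log L|\big).
$$
The right hand side is deterministic, and it is summable because $\e\log^\gamma(1+|\xi|)<\infty$. Hence $u_n^{-1}\prod_{k<n}\psi_k$ converges almost surely to a finite positive limit. This ratio is bounded by $C/u_N\le CN^2$, and the claim follows by dominated convergence.
\end{proof}

\begin{lemma}
\label{lem:green}
The function $\widetilde g(x):=\e_x\sum_{n<T}\varphi(X_n)$ is bounded.
\end{lemma}
\begin{proof}
By \eqref{eq:conc} and the Borel--Cantelli lemma, $\|\Pi_i\|\le\Lambda e^{-\lambda i/2}$ for all $i$, with an almost surely finite $\Lambda$. Let $j\ge2$, $|x|\le j$ and $k=\lceil2\lambda^{-1}\log j\rceil$. With probability $F(0)^k$ the first $k$ innovations have norm at most $L$. On this event $|X_k|$ is stochastically dominated by
$$
j\|\Pi_k\|+L\sum_{i<k}\|\Pi_i\|\le C\Lambda.
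$$
Together with \eqref{eq:access}, this shows that $\pr_x(T\le C\log j)\ge j^{-C}$. So the mean number of times $n<T$ with $|X_n|\le j$ grows at most polynomially in $j$, uniformly in the starting point. This suffices, since $\varphi$ decays exponentially.
\end{proof}

For $s\in(0,1)$ put $G_s(x):=\sum_ns^n\e_x\varphi(X_n)$ and $\alpha_s(x):=G_s(0)-G_s(x)$. When driven by the same matrices and innovations, the chains started at $x$ and at $0$ differ by $A_n\cdots A_1x$. Therefore,
$$
0\le\e_0\varphi(X_n)-\e_x\varphi(X_n)\le\e\min\{1,|\Pi_nx|\}.
$$
By \eqref{eq:conc}, the right hand side is summable, uniformly on bounded sets. Consequently, $\alpha_s$ increases, as $s\uparrow1$, to a locally bounded function $\alpha$. Moreover, \eqref{eq:conc} gives $\limsup_{|x|\to\infty}\e_x\varphi(X_n)\le Cn^{-2}$, while $\sum_n\e_0\varphi(X_n)=\infty$ by Lemma~\ref{lem:local}. Hence $\alpha(x)\to\infty$ as $|x|\to\infty$.

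By the Markov property at time $T$, with the convention $s^\infty=0$,
$$
G_s(x)=\e_x\sum_{n<T}s^n\varphi(X_n)+\e_x[s^TG_s(X_T)].
$$
We rewrite this as
$$
G_s(0)\big(1-\e_xs^T\big)=\e_x\sum_{n<T}s^n\varphi(X_n)+\alpha_s(x)-\e_x[s^T\alpha_s(X_T)].
$$
As $s\uparrow1$, the right hand side converges to
$$
V_0(x):=\widetilde g(x)+\alpha(x)-\e_x[\alpha(X_T);T<\infty].
$$
This limit is finite, by Lemma~\ref{lem:green} and the boundedness of $K$. It is strictly positive for large $|x|$. Furthermore,
$$
1-\e_xs^T\ge s\,\e_x\big[1-\e_{X_1}s^T;T>1\big].
$$
Since $\xi$ is unbounded, the Fatou lemma gives $V_0(x)\ge\e_x[V_0(X_1);T>1]>0$ for every $x$.

Using Lemma~\ref{lem:local} and \eqref{eq:gf}, we arrive at
$$
\sum_n\pr_x(T>n)s^n=\frac{1-\e_xs^T}{1-s}\sim\frac{V_0(x)}\chi\sum_nr_ns^n,\quad s\uparrow1.
$$
By Theorem~\ref{thm:explicit}(c), $r_n$ is regularly varying of index $c-1>-1$. As $\pr_x(T>n)$ is monotone, Karamata's Tauberian theorem yields $\pr_x(T>n)\sim V(x)r_n$ with $V=V_0/\chi$. This completes the proof.
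\qed

\end{document}
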